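# Capacity of Relay Networks with States or Codebooks Known Only at the Destination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relay networks with one destination, any number of sources and relays, and an arbitrary topology are studied when part of the description of the transmission is available only to the destination. In the first model, the channel inputs are scrambled by states known at the destination, and each scrambled signal is heard by at most one relay. The Shannon capacity region is determined. In the second model, broadcast and interference are arbitrary, and the relays are oblivious to the codebooks. The capacity region of such codes is determined for finite networks with conditionally independent, full-support relay outputs, and for all Gaussian networks with independent noises and Gaussian codebooks. In each case noisy network coding is optimal. For networks of orthogonal links, the capacity is a minimum over node potentials, which replaces the minimum cut and can be exponentially smaller.

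**Index Terms.** Capacity, channels with state, relay networks, noisy network coding, oblivious relaying.

## I. Introduction

We study a network in which several nodes send messages to one destination and relay for one another. Each relay lacks information that it would need in order to decode. The missing information is either a channel state or the codebooks, and the destination has it.

Estella Aguerri and Gündüz [1] investigated the three-node problem with a state known only at the destination. Their motivating example is a base station whose own transmission interferes at a relay. The same asymmetry arises in a multihop access network in which only the central processor holds the scrambling sequences or the codebooks.

A relay that cannot decode can still compress and forward [2]. The network version of this idea is noisy network coding (NNC) [3]–[5], in which every relay quantizes its observation and maps the result to a random codeword. Each description carries some noise, which uses up rate on later hops. One might hope to save rate by processing the descriptions inside the network, or by letting the destination extract information from descriptions that it cannot decode. We prove that neither helps in the following settings.

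- For networks with scrambling states, NNC achieves the Shannon capacity region. Cycles, multiple-access interference and ordinary noisy links are allowed, and the codes are unrestricted.
- For networks with arbitrary broadcast and interference, NNC is optimal among oblivious codes, provided the relay outputs are conditionally independent and have full support.
- For Gaussian networks with Gaussian codebooks, Gaussian quantization is optimal, and the oblivious capacity is the value of a convex program.

NNC is known to be optimal for arbitrary topologies in cases where it meets the cut-set bound, such as linear deterministic and erasure networks [3], [4], [6]. In Gaussian networks it is known to be approximately optimal [3], [4], [7]. Exact results below the cut-set bound concern small networks, such as the modulo-sum relay channel [8] and a class of diamond channels [9].

Oblivious relaying was introduced by Sanderovich, Shamai, Steinberg and Kramer [10]; see also [11]. The closest earlier result is that of Estella Aguerri, Zaidi, Caire and Shamai [12]. They proved that NNC is optimal for one layer of conditionally independent relays, each joined to the destination by an error-free link. To our knowledge, no exact result was available for general networks in which oblivious relays hear one another.

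We do not determine the capacity of the general relay channel with unrestricted codes. For that problem and its two-relay version, see the upper bounds in [13], [14] and the counterexample [15] to a recently proposed formula.

Section II gives the models and results, and Section III proves them. Section IV treats multihop networks, Section V compares the results with the cut-set bound, and Section VI concludes. The lemmas are proved in the appendices.

Logarithms are natural. We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. The nodes other than the destination $d$ form a set $\mathcal V$ of size $K$. For $A\subseteq\mathcal V$, put $A^c=\mathcal V\setminus A$, $X_A=(X_v)_{v\in A}$ and $R(A)=\sum_{v\in A}R_v$. Finally, $X=X_{\mathcal V}$, $Y=Y_{\mathcal V}$ and $Y_{-v}=Y_{\mathcal V\setminus\{v\}}$.

## II. System Models and Main Results

Node $v$ has a message $W_v$ of rate $R_v\ge0$, and a pure relay has $R_v=0$. The messages are independent and uniform. The destination does not transmit, and it decodes all messages after $n$ channel uses. A capacity region is the closure of the set of rates attainable with vanishing average error probability.

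### A. States known at the destination

A *scrambled network* consists of finitely many independent memoryless components with finite alphabets. They are of two kinds.

An *ordinary link* $e=(u,v)$ is a discrete memoryless channel of capacity $C_e$ from $u\in\mathcal V$ to $v\in\mathcal V\cup\{d\}$.

A *scrambled channel* $c$ has one listener $\ell(c)\in\mathcal V$. Each node $u$ supplies an input $X_u$ from a finite abelian group, which is trivial if $u$ does not use this channel. The states $Z_u$ are independent and uniform on these groups, and
$$T_u=X_u+Z_u,\qquad (Y_c,U_c)\sim p_c(\,\cdot\mid T).$$
The listener observes $Y_c$, and the destination observes $(U_c,Z)$. The output $U_c$ may contain an overheard signal and any further channel state.

The inputs of a node may be arbitrary functions of its message and past observations. For a test channel $p(\hat y_c|y_c)$ and uniform $T$, define
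$$
\Delta_c(A)=\begin{cases}
I(T_A;U_c,\hat Y_c\,|\,T_{A^c}),&\ell(c)\notin A,\\
I(T_A;U_c\,|\,T_{A^c})-I(Y_c;\hat Y_c\,|\,T,U_c),&\ell(c)\in A.
\end{cases}
$$

**Theorem 1.** *The capacity region of a scrambled network is the set of rates for which there are test channels satisfying*
$$
R(A)\le\sum_{e=(u,v):\,u\in A,\ v\notin A}C_e+\sum_c\Delta_c(A)\tag{1}
$$
*for every $A\subseteq\mathcal V$ with $R(A)>0$.*

### B. Codebooks known at the destination

Now consider a memoryless network
$$
p(y_d|x)\prod_{v\in\mathcal V}p(y_v|x,y_d).\tag{2}
$$
Every output may depend on every input. An i.i.d. state known at the destination can be included in $Y_d$, and may affect all the relays. Fix input distributions $p(x_v)$.

An *oblivious code* divides the $n$ channel uses into $b$ equal blocks. Before block $j$, node $v$ computes an index $M_{vj}$ from its message and all its past observations. It then transmits the word $F_{vj}(M_{vj})$. The index sets are finite, with no bound on their size. All letters of all codebooks are independent, and those of $F_{vj}$ have law $p(x_v)$.

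The destination knows $F=(F_{vj})$. The rules that compute the indices are arbitrary, except that they do not depend on $F$. The error probability is averaged over $F$. The block length $n/b$ must tend to infinity, and $b$ is otherwise unrestricted. This is the random-codebook model of [10], applied to every transmitter.

**Theorem 2.** *Suppose that the alphabets are finite and that $p(y_v|x,y_d)>0$ for all arguments and all $v\in\mathcal V$. The oblivious capacity region is the set of rates for which there is a distribution $p(q)\prod_vp(\hat y_v|y_v,q)$ satisfying*
$$
R(A)\le I(X_A;Y_d,\hat Y_{A^c}|X_{A^c},Q)-\sum_{v\in A}I(Y_v;\hat Y_v|X,Y_d,Q)\tag{3}
$$
*for every $A$ with $R(A)>0$. Here $Q$ is independent of $(X,Y,Y_d)$.*

In a *Gaussian network*, the inputs and outputs are real vectors, and
$$Y_v=H_vX+N_v,\qquad v\in\mathcal V\cup\{d\}.$$
The noises are independent standard Gaussian vectors. The codebook letters are also standard Gaussian, since any fixed input covariances can be absorbed into the matrices. Let $H_{vA}$ consist of the columns of $H_v$ that multiply $X_A$.

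**Theorem 3.** *The oblivious capacity region of a Gaussian network is the set of rates for which there are matrices $0\preceq J_v\prec I$, $v\in\mathcal V$, satisfying*
$$
R(A)\le\frac12\log\det\Big(I+H_{dA}^{\mathsf T}H_{dA}+\sum_{v\in A^c}H_{vA}^{\mathsf T}J_vH_{vA}\Big)+\frac12\sum_{v\in A}\log\det(I-J_v)\tag{4}
$$
*for every $A$ with $R(A)>0$.*

The right side of (4) is concave in $(J_v)$. In (1) and (3), fix $q$ and all test channels but one. Each cut value is then the mean of a continuous function of the posterior produced by the remaining test channel. Carathéodory's theorem therefore permits $|\hat{\mathcal Y}|\le|\mathcal Y|+2^K$ for each test channel, and $|\mathcal Q|\le2^K$. In particular, these regions are closed.

### C. Comparison with previous models

One scrambled binary symmetric channel followed by an error-free link is the channel of [1, Lemma 9]. The modulo-sum channel of [8] is also covered by Theorem 1, since scrambling its input changes nothing. We do not use the general capacity formula of [1].

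Error-free links to the destination can be made part of $Y_d$. With one layer of relays, (3) and (4) then reduce to the formulas of [10], [12] for fixed input distributions. In that topology, [12] does not need full support.

Those converses start from the fact that the destination receives every relay index, which leads to a CEO problem [16], [17]. In a multihop network, some indices may be undecodable. Which ones are decodable may depend on the noise throughout the network. Lemmas 3–5 below deal with these two difficulties.

## III. Proofs of Theorems 1–3

### A. Achievability

The following is the NNC theorem [3], with the observation that its code can be made oblivious.

**Lemma 1.** *For any finite memoryless network with independent inputs, and any $p(q)\prod_vp(\hat y_v|y_v,q)$, put*
$$\Delta(A)=I(X_A;Y_d,\hat Y_{A^c}|X_{A^c},Q)-I(Y_A;\hat Y_A|X,Y_d,\hat Y_{A^c},Q).$$
*If $R(A)<\Delta(A)$ whenever $R(A)>0$, then the rates are achievable by oblivious codes, and hence by ordinary codes.*

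*Proof.* See Appendix A. ∎

Under (2), $\Delta(A)$ is the right side of (3). For (4), take
$$\hat Y_v=J_v^{1/2}Y_v+(I-J_v)^{1/2}N_v',$$
with independent standard Gaussian $N_v'$, and use the usual discretization [3], [18].

For Theorem 1, use independent uniform inputs on the scrambled channels. Then $T$ is independent of $Z$, and component $c$ contributes $\Delta_c(A)$. To include the ordinary links, group $m$ channel uses into one. Put a nearly capacity-achieving code on each link, and let its decoded message be the quantized output. By Fano's inequality, the link contributes $mC_e-o(m)$ if it leaves $A$, and its penalty is $o(m)$. Letting $m\to\infty$ gives (1).

### B. Converse for Theorem 1

List all uses of all components in chronological order, breaking ties arbitrarily. Let $V_v^{(k)}$ consist of the message and observations of node $v$ after use $k$. Let $O^{(k)}$ be everything that the destination observes in later uses. Define
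$$f_k(A)=I\big(V_A^{(k)};O^{(k)}\,\big|\,V_{A^c}^{(k)}\big).$$

**Lemma 2.** *If use $k$ is of an ordinary link $e=(u,v)$, then*
$$f_{k-1}(A)-f_k(A)\le C_e\,\mathbf 1\{u\in A,\ v\notin A\}.$$
*If it is of a scrambled channel $c$, then there is one test channel for which*
$$f_{k-1}(A)-f_k(A)\le\Delta_c(A)\quad\text{for all }A.$$

*Proof.* See Appendix B. ∎

Fano's inequality gives $f_0(A)\ge nR(A)-o(n)$, and $f_k(A)=0$ after the last use. Sum the inequalities of Lemma 2. For each $c$, mix its $n$ test channels uniformly and include the time index in $\hat Y_c$. This gives (1) up to $o(1)$, and the cardinality bound lets us pass to a limit. ∎

### C. Converse for Theorems 2 and 3

The first step discards the indices that act only as noise.

**Lemma 3.** *For an oblivious code in either model, $(X^n,Y^n,Y_d^n)$ is i.i.d. over time and independent of $W=(W_v)$. There is a random set $D\subseteq\mathcal V\times\{1,\dots,b\}$, determined by $(W,X^n,Y^n,Y_d^n)$, with the following property. Put*
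$$\tilde M_v=(M_{vj}:(v,j)\in D),\qquad \kappa=Kb\log2.$$
*Then, for every $A$,*
$$
\begin{aligned}
I(W_A;Y_d^n|W_{A^c},F)\le{}& I(X_A^n;Y_d^n,\tilde M_{A^c},D\,|\,X_{A^c}^n,W)\\
&-\sum_{v\in A}H(\tilde M_v|X^n,Y_d^n,Y_{-v}^n,W,D)+4\kappa .
\end{aligned}\tag{5}
$$

*Proof.* See Appendix C. ∎

The set $D$ has entropy at most $\kappa=o(n)$. It depends on all the observations, however, so conditioning on it destroys the Markov chains of the usual CEO converse. The next two lemmas show that this dependence gives no gain in rate. Their error terms refer to any sequence with $n\to\infty$ and $\kappa/n\to0$.

**Lemma 4.** *Let $(S_t,Y_t)$, $t\le n$, be i.i.d. with a strictly positive finite pmf $p(s)\prod_vp(y_v|s)$. Let $G$ be finite-valued with $I(G;S^n,Y^n)\le\kappa$, and let $M_v$ be a function of $(Y_v^n,G)$. There is a distribution $p(q)\prod_vp(\hat y_v|y_v,q)$ such that*
$$
\tfrac1nH(M_v|S^n,Y_{-v}^n,G)\ge I(Y_v;\hat Y_v|S,Q)-o(1),\tag{6}
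$$
$$
\tfrac1nI(S^n;M_B,G|S'^{\,n})\le I(S;\hat Y_B|S',Q)+o(1)\tag{7}
$$
*for every $v$, every $B\subseteq\mathcal V$ and every function $S'$ of $S$.*

*Proof.* See Appendix D. ∎

**Lemma 5.** *Drive a Gaussian network with i.i.d. standard Gaussian inputs. Let $G$ be finite-valued with $I(G;X^n,Y^n,Y_d^n)\le\kappa$, and let $M_v$ be a finite-valued function of $(Y_v^n,G)$. There are matrices $0\preceq J_v\prec I$ such that, with $J_d=I$,*
$$
\tfrac1nH(M_v|X^n,Y_d^n,Y_{-v}^n,G)\ge-\tfrac12\log\det(I-J_v)-o(1),\tag{8}
$$
$$
\tfrac1nI(X_A^n;Y_d^n,M_{A^c},G|X_{A^c}^n)\le\tfrac12\log\det\Big(I+\sum_{v\in A^c\cup\{d\}}H_{vA}^{\mathsf T}J_vH_{vA}\Big)+o(1)\tag{9}
$$
*for every $v\in\mathcal V$ and every $A$.*

*Proof.* See Appendix E. ∎

By Fano's inequality, the left side of (5) is at least $nR(A)-o(n)$. Take $G=(W,D)$ and $M_v=\tilde M_v$. The information condition holds because $W$ is independent of the channel variables and $H(D)\le\kappa$.

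In the finite case, let $S=(X,Y_d)$, restricted to its support, and let $S'=(X_{A^c},Y_d)$. The first term on the right of (5) equals
$$nI(X_A;Y_d|X_{A^c})+I(S^n;M_{A^c},G|S'^{\,n}).$$
Lemma 4 now gives (3) up to $o(1)$, and the cardinality bounds give a limit.

In the Gaussian case, Lemma 5 gives (4) up to $o(1)$. Take a subsequence along which the $J_v$ converge. The inequality for $A=\mathcal V$ keeps each $\det(I-J_v)$ away from zero. ∎

## IV. Multihop Networks

### A. Orthogonal links

Consider a scrambled network with one source $s$. Suppose that each scrambled channel has one transmitter and no output $U_c$, so that it is a link $e=(u,v)$. Define
$$
w_e(\alpha,\beta)=\begin{cases}
\displaystyle\max_{p(\hat y|y)}\big[\alpha I(T;\hat Y_e)-\beta I(Y_e;\hat Y_e)\big],&e\text{ scrambled},\\
(\alpha-\beta)^+C_e,&e\text{ ordinary}.
\end{cases}
$$

**Corollary 1.** *The capacity is*
$$
\mathcal C=\min_{\lambda}\sum_{e=(u,v)}w_e(\lambda_u,\lambda_v),\tag{10}
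$$
*where $\lambda_s=1$, $\lambda_d=0$, and $0\le\lambda_v\le1$ at the relays.*

*Proof.* Put $g_e=I(T;\hat Y_e)$ and $a_e=I(Y_e;\hat Y_e|T)$. On an ordinary link, put $(g_e,a_e)=(C_e,0)$. The possible pairs form compact convex sets.

Apply the minimax theorem to (1), so that the minimum is over random sets $A\ni s$. If $\lambda_v=\Pr\{v\in A\}$, then
$$\Pr\{u\in A,\ v\notin A\}\ge(\lambda_u-\lambda_v)^+.$$
Equality holds on all links when $A=\{v:\lambda_v>\theta\}$ with $\theta$ uniform on $[0,1]$. Hence
$$\mathcal C=\min_\lambda\sum_e\max\big[(\lambda_u-\lambda_v)^+g_e-\lambda_va_e\big].$$
On a scrambled link, $g_e+a_e=I(Y_e;\hat Y_e)$. So the maximum equals $w_e(\lambda_u,\lambda_v)$ when $\lambda_u\ge\lambda_v$, and both are zero otherwise. ∎

### B. The binary line

Take $L$ scrambled binary symmetric links with crossover probability $0<\delta<1/2$, followed by an error-free link of rate $R_0$. By Mrs. Gerber's lemma [19], the largest $g$ subject to $g+a\le r$ is
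$$\phi(r)=\log2-h_2\Big(\delta\star h_2^{-1}\big((\log2-r)^+\big)\Big),$$
where $h_2$ is binary entropy and $\star$ is binary convolution. The capacity is the $L$-fold iterate
$$\mathcal C=\phi(\phi(\cdots\phi(R_0)\cdots)).\tag{11}$$

To see this, note that $\min\{g,r-a\}\le\phi(r)$ for every test channel and every $r\ge0$. This is clear if $g+a\le r$. Otherwise, time sharing with a constant output gives $\phi(r)\ge rg/(g+a)\ge r-a$. Applying this from the last hop backwards bounds the minimum over prefix cuts by (11).

Conversely, choose optimal test channels backwards, so that $g_l+a_l\le g_{l+1}$, with $g_{L+1}=R_0$. The component of a cut that contains the source contributes at least $g_1$. Every other component contributes a nonnegative amount.

### C. The Gaussian line

On a scalar hop with signal-to-noise ratio $\gamma$, Theorem 3 gives $g=\frac12\log(1+\gamma J)$ and $a=-\frac12\log(1-J)$. Therefore
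$$1-e^{-2g}=\frac{\gamma}{1+\gamma}\big(1-e^{-2(g+a)}\big).$$
The same recursion gives the oblivious capacity of $L$ hops:
$$
\mathcal C=-\frac12\log\Big(1-\prod_{l=1}^L\frac{\gamma_l}{1+\gamma_l}\Big).\tag{12}
$$

## V. Comparison with the Cut-Set Bound

In Theorem 1, if every $Y_c$ is determined by $(T,U_c)$, then $\hat Y_c=Y_c$ incurs no penalty and the cut-set bound is tight.

In (10), restricting the potentials to $\{0,1\}$ gives the cut-set bound. Fractional potentials can give a much smaller value. Suppose that every link into a relay is a scrambled binary symmetric link, and put $\eta=(1-2\delta)^2$. Since $\phi$ is concave with $\phi'(0)=\eta$, such a link has $w_e(\alpha,\beta)=0$ whenever $\beta\ge\eta\alpha$. Taking $\lambda_v=\eta^{\operatorname{dist}(s,v)}$ gives, for every topology,
$$\mathcal C\le\sum_{e=(u,d)}\eta^{\operatorname{dist}(s,u)}C_e.$$
On the binary line, the capacity is thus at most $\eta^LR_0$, while the cut-set bound does not depend on $L$.

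For Gaussian networks, compare (4) with the cut values for the same independent inputs. The choice $J_v=I/2$ loses at most half a bit per real receive dimension in $\mathcal V$. Theorem 3 shows that no oblivious code improves this constant. Indeed, take disjoint two-hop paths with signal-to-noise ratio $\gamma$ on every hop. The cut values in (4) add over the paths. By (12), each path loses $\frac12\log\frac{1+2\gamma}{1+\gamma}$, which tends to half a bit as $\gamma\to\infty$.

## VI. Conclusion

Noisy network coding is exactly optimal for scrambled networks, and among oblivious codes for the finite and Gaussian networks of Theorems 2 and 3. The results hold for any number of relays and hops. We leave open scrambled signals heard by several relays, relay channels with zero transition probabilities in Theorem 2, and several destinations.

## Appendix A: Proof of Lemma 1

We follow [3], except that the quantizers are drawn independently of $F$. Let $m=n/b$, fix a typical sequence $q^m$, and put $\hat R_v=I(Y_v;\hat Y_v|Q)+\epsilon$.

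In block $j$, node $v$ uses the index $(w_v,l_{v,j-1})$, with $l_{v0}=1$. For each block and each value of this index, draw $e^{m\hat R_v}$ quantization words from $p(\hat y_v|q)$. After the block, the node lets $l_{vj}$ label a word jointly typical with its observation. The destination looks for messages and labels that make all blocks jointly typical. The true choice passes with high probability, by the covering and Markov lemmas [18].

For a candidate with a wrong message, let $A_j$ be the set of nodes whose index in block $j$ is wrong. It contains the set $A_0$ of nodes with wrong messages, so $R(A_j)\ge R(A_0)>0$. The channel words and quantization words of the nodes in $A_j$ are independent of everything else being tested. So the candidate passes with probability at most
$$\prod_{j=1}^b\exp\Big(-m\Big[\Delta(A_j)+\sum_{v\in A_j}\hat R_v-O(\epsilon)\Big]\Big).$$

Sum over the messages, the labels and the sets $A_0,\dots,A_b$. With $\gamma=\min_{A:R(A)>0}[\Delta(A)-R(A)]$, the total is at most
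$$2^{K(b+1)}\exp\Big(-n[\gamma-O(\epsilon)]+m\sum_v\hat R_v\Big).$$
For small $\epsilon$ and large fixed $b$, this vanishes as $m\to\infty$. Fixing good quantizers gives an oblivious code, and fixing $F$ as well gives an ordinary code. ∎

## Appendix B: Proof of Lemma 2

Write $P=V_A^{(k-1)}$, $P'=V_{A^c}^{(k-1)}$ and $O=O^{(k)}$. Since the destination does not transmit, $O$ depends on the past only through $V^{(k)}$.

*Ordinary link.* Let $Y_e$ be its output. If $v\in A$, then
$$f_{k-1}=I(P;O|P')\le I(P,Y_e;O|P')=f_k.$$
If $v\notin A$, then
$$f_{k-1}\le I(P;Y_e|P')+I(P;O|P',Y_e).$$
The first term is at most $C_e\mathbf 1\{u\in A\}$. The second equals $f_k$ if $v\in A^c$. If $v=d$, it is at most $I(P,Y_e;O|P')=I(P;O|P')=f_k$.

*Scrambled channel.* Drop the subscript $c$. Since $Z$ is uniform, $(T,Y,U)$ is independent of $(P,P')$. Put
$$\hat Y=(O,V^{(k-1)}).$$
This variable does not depend on $A$, and $(T,U)-Y-\hat Y$ is a Markov chain.

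Given $P'$, the variables $Z_{A^c}$ and $T_{A^c}$ determine each other. The same holds for $Z_A$ and $T_A$ given $P$. Therefore
$$
f_{k-1}=I(P;O,U|P',T_{A^c},Z_A)\le I(P,T_A;O,U|P',T_{A^c}).\tag{13}
$$

If $\ell(c)\notin A$, the right side of (13) is
$$I(T_A;O,U|P',T_{A^c})+I(P;O,U|P',T).$$
The first term is at most $I(T_A;\hat Y,U|T_{A^c})$. The second is at most
$$I(P;O,U,T,Y|P')=I(P;O|P',Y)=f_k.$$

If $\ell(c)\in A$, the right side of (13) is at most
$$I(T_A;U|T_{A^c})+I(P,T,U;O|P').$$
By the chain rule, the last term equals
$$I(P,Y,T,U;O|P')-I(Y;O|P,P',T,U)=f_k-I(Y;\hat Y|T,U).\qquad∎$$

## Appendix C: Proof of Lemma 3

For single-letter random coding, it is known that undecodable codewords may be treated as noise [20], [21]. We need a version for arbitrary relay functions. Superscripts $n$ are omitted here. In the Gaussian case, probabilities and entropies involving $Y_d$ are densities and differential entropies.

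The array of indices is a function $M=m(W,Y)$. By causality, the joint law of messages, codebooks and outputs is
$$p(w)\,p(F)\,p\big(y,y_d\,\big|\,x=F(m(w,y))\big).$$
Hence $(X,Y,Y_d)$ is i.i.d. and independent of $W$. Moreover, given $(W,X,Y,Y_d)$, the unused codewords are independent with their original laws.

Let $p(y_d,m|x,w)$ and its marginal versions refer to the law averaged over $F$. The displayed formula gives
$$p(y_d|F,w)=\sum_m p\big(y_d,m\,\big|\,x=F(m),w\big).\tag{14}$$

For a set $\sigma$ of node–block pairs, let $M_\sigma$ and $X_\sigma$ be the corresponding indices and transmitted words. Group the terms of (14) by the set $\sigma$ on which $m$ agrees with the actual array $M$. Averaging over the unused codewords gives
$$\mathbb E\big[p(Y_d|F,W)\,\big|\,W,X,Y,Y_d\big]\le\sum_\sigma p(Y_d,M_\sigma|X_\sigma,W).$$
There are $e^\kappa$ sets $\sigma$. Let $D$ be one with the largest term. Jensen's and Gibbs' inequalities give
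$$
H(Y_d|F,W)\ge-\mathbb E\log p(Y_d,M_D|X_D,W)-\kappa\ge H(Y_d,M_D|X_D,W,D)-\kappa.\tag{15}
$$

Now fix $A$, and let $D'$ be the part of $D$ belonging to nodes in $A^c$. For each $\sigma$, the function
$$q_\sigma(y_d)=\sum_{m_\sigma}p\big(y_d,m_\sigma\,\big|\,x_\sigma=F(m_\sigma),w_{A^c}\big)$$
is a probability law. Indeed, it is the average of (14) over $w_A$ and the codebooks outside $\sigma$. Apply Gibbs' inequality with the mixture $e^{-\kappa}\sum_\sigma q_\sigma$, and bound the mixture below by one term:
$$
\begin{aligned}
H(Y_d|F,W_{A^c})&\le-\mathbb E\log p(Y_d,M_{D'}|X_{D'},W_{A^c})+\kappa\\
&\le H(Y_d,M_{D'}|X_{D'},W_{A^c},D)+2\kappa.
\end{aligned}\tag{16}
$$
For the last step, conditioning on $D=\sigma$ changes the joint law by relative entropy $-\log\Pr\{D=\sigma\}$. The conditional relative entropy that arises is no larger, so its average is at most $H(D)\le\kappa$.

Subtracting (15) from (16), we find that $I(W_A;Y_d|W_{A^c},F)$ is at most
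$$
I(X_{D\setminus D'},W_A;Y_d,M_{D'}|X_{D'},W_{A^c},D)-H(M_{D\setminus D'}|Y_d,M_{D'},X_D,W,D)+3\kappa.
$$
The entropy term is at least $\sum_{v\in A}H(\tilde M_v|X,Y_d,Y_{-v},W,D)$, because each $\tilde M_u$ is a function of $(Y_u,W,D)$. The information term is at most
$$
I(X_A,W_A;Y_d,M_{D'},X_{A^c},W_{A^c},D)\le\kappa+I(X_A;Y_d,M_{D'},D|X_{A^c},W).
$$
Here we used $I(W_A;X,Y,Y_d,W_{A^c},D)\le H(D)$. This proves (5). ∎

## Appendix D: Proof of Lemma 4

The proof combines the CEO converse of [16] with wringing [22] in its random-sampling form [23]. Conditioning on $S_t$ at some times and on $Y_t$ at others resembles dependency breaking in parallel repetition [24].

We use Pinsker's inequality freely. We also use that the conditional entropy of a variable on a fixed finite alphabet is uniformly continuous in total variation, whatever the conditioning alphabet. For a collection $L=(L_v)$, write
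$$\mathrm{TC}(L|E)=\sum_vH(L_v|E)-H(L|E).$$

**Construction.** Assume $\kappa\ge1$. Relabel the times by an independent uniform permutation, and add this permutation to $G$. The hypotheses and the left sides of (6) and (7) are unchanged. All quantities below are now symmetric under permutations of the times.

Choose integers $k,m$ with $\kappa/k$, $k/m$ and $m/n$ tending to zero. Independently of everything else, draw independent uniform variables
$$\tau\in\{m,\dots,n\},\qquad j\in\{1,\dots,k\},\qquad r,i_1,\dots,i_k\in\{1,\dots,m\}.$$
Put $E=(G,\tau,S_{m+1}^n,Y_{m+1}^\tau)$.

For $i\le m$, let $L_{vi}$ be the posterior pmf of $Y_{vi}$ given $(M_v,E)$, rounded to a finite grid. Let the mesh tend to zero so slowly that $k\log(\text{grid size})=o(m)$. With $L_i=(L_{vi})_v$, define
$$
G'=(G,\tau,j,i_1,\dots,i_{j-1},L_{i_1},\dots,L_{i_{j-1}}),
$$
$$
Q=(r,E,G',Y^{r-1},S_{r+1}^m),\qquad \hat Y_v=L_{vr}.
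$$
Note that $I(G';S^n,Y^n)=o(m)$.

**Step 1: the law of $(Q,S_r,Y_r,\hat Y)$ is nearly of the required form.** For $B=\emptyset$ or $B=\{v\}$, independence over time and the chain rule give
$$
I(S_r;Q,Y^n|Y_r)=\frac1m\sum_{i\le m}I(S_i;G'|Y^n,S_{i+1}^n)=o(1),\tag{17}
$$
$$
I(Y_r;Q,Y_B^n|S_r,Y_{Br})\le\frac1m\sum_{i\le m}I(Y_i;G'|S^n,Y_B^n,Y^{i-1},Y_{m+1}^n)=o(1).
$$
Consider the posterior of $(S_r,Y_{B^cr})$ given $(Q,Y_B^n)$. These two bounds say that both of its families of conditional laws are asymptotically those of $p(s,y_{B^c}|y_B)$. That pmf is positive, so it is the only pmf with these conditional laws. By compactness,
$$
I(S_r,Y_r;Q,Y_B^n|Y_{Br})=o(1).\tag{18}
$$
With $B=\emptyset$, this makes $Q$ nearly independent of $(S_r,Y_r)$. With $B=\{v\}$, it gives $I(\hat Y_v;Y_r|Y_{vr},Q)=o(1)$.

It remains to separate the $\hat Y_v$ from one another. Fix $r$ and put $E_r=(E,Y^r,S_{r+1}^m)$. At every time, $E_r$ reveals $S_t$ or all of $Y_t$. Without $G$, the sequences $Y_v^n$ would therefore be conditionally independent. Hence $\mathrm{TC}((Y_v^n)_v|E_r)\le\kappa$.

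Each $L_{vi}$ is a function of $(Y_v^n,E)$. For fixed $i_1,\dots,i_k$, the chain rule and data processing give
$$\sum_{h=1}^k\mathrm{TC}(L_{i_h}|L_{i_1},\dots,L_{i_{h-1}},E_r)\le\kappa.$$
Averaging gives $\frac1m\sum_{i\le m}\mathrm{TC}(L_i|G',E_r)\le\kappa/k$. The terms with $i\le r$ are equal by symmetry, so
$$\mathrm{TC}(L_r|G',E_r)\le\frac{m\kappa}{rk}.$$
Apply Pinsker's inequality and then average over $r$. Given $(Q,Y_r)$, the law of $\hat Y$ is within mean total variation $O(\sqrt{\kappa/k})$ of the product of its marginals.

Together with (17) and (18), this puts the law of $(Q,S_r,Y_r,\hat Y)$ within $o(1)$ of
$$p(q)\,p(s,y)\prod_vp(\hat y_v|y_v,q).\tag{19}$$
These are the test channels of the lemma.

**Step 2: proof of (6).** Fix the sampled indices. Then $(\hat Y_v,Q)$ is a function of $M$, $G$, $S^n$ and the $Y_t$ with $t\le\tau$, $t\ne r$. Exchanging the times $r$ and $\tau$ gives
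$$
\begin{aligned}
(n-m+1)\,I(Y_{vr};\hat Y_v,Q|S_r)
&\le\sum_{t=m}^nI(Y_{vt};M_v,G|S^n,Y_{-v}^n,Y_v^{t-1})\\
&\le\kappa+H(M_v|S^n,Y_{-v}^n,G).
\end{aligned}
$$
Passing to the law (19) proves (6).

**Step 3: the individual posteriors determine the joint posterior.** The $S_i$, $i\le m$, are independent given $(Y_B^n,S_{m+1}^n,Y_{m+1}^n)$. By symmetry, for every $B$,
$$
I(S_m;M_B,E|Y_{Bm})\le I(S_m;G|Y_B^n,S_{m+1}^n,Y_{m+1}^n)\le\kappa/m.\tag{20}
$$
Exchanging the times $m$ and $\tau$ also gives
$$
\begin{aligned}
(n-m+1)\,I(Y_{vm};Y_{-v}^n|S_m,M_v,E)
&=\sum_{t=m}^nI(Y_{vt};Y_{-v}^n|S_m^n,Y_m^{t-1},M_v,G)\\
&\le I(Y_v^n;Y_{-v}^n|S_m^n,G)\\
&\le m\log|\mathcal S|+\kappa=o(n).
\end{aligned}\tag{21}
$$

Let $\pi_B$ be the posterior of $(S_m,Y_{Bm})$ given $(M_B,E)$, and write $\pi_v=\pi_{\{v\}}$. By (20) and (21), the following identities hold with errors that vanish in probability:
$$
\pi_B(s|y_B)=p(s|y_B),\qquad \pi_v(s|y_v)=p(s|y_v),\qquad \pi_B(y_B|s)=\prod_{v\in B}\pi_v(y_v|s).
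$$

Suppose that they hold exactly, and put $\lambda_B(y_B)=\pi_B(y_B)/p(y_B)$. The first two give $\pi_B=p\lambda_B$ and $\pi_v=p\lambda_v$. By positivity, every $s$ has posterior probability bounded away from zero. The third identity, at any one $s$, gives $\lambda_B\propto\prod_{v\in B}\lambda_v$. Thus
$$\pi_B(s,y_B)\propto p(s,y_B)\prod_{v\in B}\frac{\pi_v(y_v)}{p(y_v)}.$$
After normalization, the right side is a continuous function of the individual posteriors, again by positivity.

By compactness, the actual $\pi_B$ is therefore within $o(1)$, in probability, of a function of $L_{Bm}$. Consequently,
$$
H(S_m|S_m',M_B,E)\ge H(S_m|S_m',L_{Bm})-o(1).\tag{22}
$$

**Step 4: proof of (7).** Conditioning reduces entropy, so symmetry gives
$$
\begin{aligned}
H(S^n|S'^{\,n},M_B,G)+m\log|\mathcal S|
&\ge H(S_m^n|S_m'^{\,n},M_B,G)\\
&\ge(n-m+1)\,H(S_m|S_m',S_{m+1}^n,M_B,G)\\
&\ge(n-m+1)\,H(S_m|S_m',M_B,E).
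\end{aligned}
$$
By (22) and symmetry, the last entropy is at least $H(S_r|S_r',\hat Y_B,Q)-o(1)$. Pass to (19) and subtract from $nH(S|S')$. ∎

## Appendix E: Proof of Lemma 5

We adapt the Fisher information method of [12], [17]. Unindexed signals denote whole sequences. Write
$$\overline{\operatorname{Cov}}(V|\cdot)=\frac1n\sum_t\mathbb E\operatorname{Cov}(V_t|\cdot).$$
Assume $\kappa\ge1$.

**Step 1: removing cross-covariances.** Put $\eta=(\kappa/n)^{1/4}$. For $\eta_v\in[0,\eta]$, let $O_v=\sqrt{\eta_v}N_v+N_v'$ with fresh standard Gaussian noises, and put
$$\mathcal H=(X,Y_d,G,M,O).$$

The total correlation of the relay noises given $(X,Y_d,G)$ is at most $\kappa$. It does not increase when we also condition on separate, independently randomized functions of the individual noises. Fix $v\ne u$, and let $\mathcal H_0$ be $\mathcal H$ without $O_v$ and $O_u$. Then $I(O_v;O_u|\mathcal H_0)\le\kappa$.

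The I-MMSE relation and the formula for the derivative of the MMSE [25] give
$$
\frac{\partial^2}{\partial\eta_v\,\partial\eta_u}I(O_v;O_u|\mathcal H_0)=\frac12\,\mathbb E\,\|\operatorname{Cov}(N_v,N_u|\mathcal H)\|_F^2 .
$$
Integrate over $[0,\eta]^K$. There is a choice of $(\eta_v)$ for which all these expected squared norms are $O(\kappa/\eta^2)=o(n)$. By Cauchy–Schwarz, the off-diagonal blocks of $\overline{\operatorname{Cov}}(N|\mathcal H)$ are then $o(1)$. Define $J_v$ by
$$I-J_v=\overline{\operatorname{Cov}}(N_v|\mathcal H).$$

**Step 2: proof of (8).** The Gaussian maximum-entropy bound gives
$$
\begin{aligned}
-\tfrac n2\log\det(I-J_v)\le I(N_v;\mathcal H)
&\le I(N_v;G,M_v,O_v|X,Y_d,Y_{-v})\\
&\le\kappa+H(M_v|X,Y_d,Y_{-v},G)+O(\eta n).
\end{aligned}
$$
This proves (8), and also shows that $J_v\prec I$.

**Step 3: proof of (9).** Stack the outputs of $A^c\cup\{d\}$ and subtract the contribution of $X_{A^c}$. This gives $\tilde Y=HX_A+\tilde N$. Let $J$ be block diagonal with the corresponding blocks $J_v$, and put
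$$\mathcal G=(X_{A^c},Y_d,M_{A^c},G).$$
The quantity to be bounded is $I(X_A;\mathcal G)$.

Fix $\epsilon>0$, and let $X'=X_A+\sqrt\epsilon\,N''$ with fresh standard Gaussian noise. Gaussian regression at each time gives
$$
X_A=K_0\big(H^{\mathsf T}\tilde Y+X'/\epsilon\big)+\xi,\qquad K_0=\big((1+\epsilon^{-1})I+H^{\mathsf T}H\big)^{-1}.
$$
Here $\xi$ is i.i.d. $\mathcal N(0,K_0)$ and independent of $(\tilde Y,X',X_{A^c})$.

Since $\mathcal G$ is a function of $(\tilde Y,X_{A^c},G)$, we have $I(\xi;\tilde Y,X',\mathcal G)\le\kappa$. As $K_0\preceq I$, it follows that
$$\mathbb E\,\big\|\mathbb E[\xi|\tilde Y,X',\mathcal G]\big\|^2\le2\kappa.$$
The law of total covariance now gives
$$
\begin{aligned}
\overline{\operatorname{Cov}}(X_A|X',\mathcal G)
&=K_0+K_0H^{\mathsf T}\,\overline{\operatorname{Cov}}(\tilde Y|X',\mathcal G)\,HK_0+o(1)\\
&\succeq K_0+K_0H^{\mathsf T}(I-J)HK_0-o(1)I.
\end{aligned}
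$$
The second line follows by conditioning further on $\mathcal H$ and using Step 1.

The conditional Fisher information matrix of $X'$ given $\mathcal G$ is
$$\Phi=\epsilon^{-1}I-\epsilon^{-2}\,\mathbb E\operatorname{Cov}(X_A|X',\mathcal G).$$
Let $\bar\Phi$ be the average of its $n$ diagonal time blocks. Since $K_0=\epsilon I-\epsilon^2(I+H^{\mathsf T}H)+O(\epsilon^3)$,
$$\bar\Phi\preceq I+H^{\mathsf T}JH+\big(O(\epsilon)+o(1)\big)I.$$

The entropy–Fisher inequality [26] states that $h(X'|\mathcal G)\ge\frac12\log\det(2\pi e\,\Phi^{-1})$. Fischer's inequality and concavity give $\log\det\Phi\le n\log\det\bar\Phi$. Hence
$$I(X';\mathcal G)\le\tfrac n2\log\det\big((1+\epsilon)\bar\Phi\big).$$
Finally,
$$I(X_A;\mathcal G|X')\le I(X_A;\tilde Y|X')+\kappa=O(\epsilon n)+\kappa.$$
Add the last two bounds, let $n\to\infty$, and then let $\epsilon\to0$. This proves (9). ∎
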